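# On stochastic delay models with measurable volatility feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the volatility of a diffusion depends on a delayed value of the process, the path can retain its entire past. Ergodicity has been known for such models when the volatility is Hölder continuous of order greater than 1/2. This paper shows that, for the mean-reverting model with one delay, no continuity is needed at all.

**Keywords:** ACF; ergodicity; feedback; invariant measure; measurable coefficients; stochastic delay equation; thresholds

## 1. Introduction

The study of stationary solutions of stochastic delay equations goes back to Itô and Nisio [11]. The basic model in which the past acts on the noise is

$$dX(t)=-\gamma X(t)\,dt+\sigma(X(t-1))\,dB(t). \tag{1.1}$$

It is a continuous-time relative of the self-exciting models of nonlinear time series, in which a lagged observation selects the current regime; see Tong [16]. In that setting there is no reason for $\sigma$ to be continuous.

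The difficulty with (1.1) was identified by Scheutzow [15]. If $\sigma$ is positive and strictly increasing, the quadratic variation of any segment of the path reveals the preceding segment, and hence the initial condition. The transition laws of the segment process are then mutually singular, and the classical theory of Harris chains does not apply. Uniqueness of the invariant measure remained open until Hairer, Mattingly and Scheutzow [9] proved it for Lipschitz $\sigma$ by asymptotic coupling. Related results are in Bakhtin and Mattingly [1] for additive noise, and in Butkovsky [2] and Butkovsky and Scheutzow [3] for rates of convergence. The weakest regularity assumption that we have found in the literature is that of Kulik and Scheutzow [12], who treat general functionals of the past that are Hölder continuous of order greater than $1/2$.

For multiplicative noise, these arguments steer two solutions together. They rely on the fact that nearby paths have uniformly close volatilities, which fails as soon as $\sigma$ has a jump. This leaves open whether (1.1), like a nondegenerate diffusion without delay, is ergodic for every measurable $\sigma$ that is bounded above and below.

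We answer this question affirmatively, in every dimension and with an additional bounded measurable drift. We also show that the marginal distributions converge at an exponential rate. The proof does not steer two paths together. It traces the influence of the past backwards, one delay at a time, and switches the feedback off on short time windows. The error made in doing so is small in a suitable norm, because a measurable function is nearly constant, on average, near almost every point.

Section 2 states the result on stationarity and ergodicity. Section 3 treats the rate of convergence and the autocorrelation function (ACF), and gives two examples. Section 4 concludes. The proofs are in the Appendix.

## 2. Stationarity and ergodicity

We consider the $\mathbb R^d$-valued model

$$dX(t)=\{-\gamma X(t)+b(X(t),X(t-1))\}\,dt+\sigma(X(t-1))\,dB(t), \tag{2.1}$$

where $\gamma>0$ and $B$ is a standard Brownian motion. Any other positive delay reduces to this one by a change of time scale. Write $A=\sigma\sigma^{\top}/2$. Our only assumption is that $b$ and $\sigma$ are Borel functions and that, for some $\lambda\in(0,1]$,

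$$|b|\le\lambda^{-1},\qquad \lambda I\le A\le\lambda^{-1}I. \tag{2.2}$$

On each unit interval the diffusion matrix is a known function of time. By Girsanov's theorem, (2.1) therefore has a unique weak solution for each initial segment $\zeta\in\mathcal C=C([-1,0];\mathbb R^d)$. The segments $X_t=X(t+\cdot)|_{[-1,0]}$ form a Markov process in $\mathcal C$.

**Theorem 2.1.** *Under (2.2), the segment process has exactly one invariant probability measure $\pi$. Thus (2.1) has a strictly stationary solution, which is unique in law and ergodic. For every $\zeta\in\mathcal C$, the law of $X_t$ converges weakly to $\pi$.*

There is no restriction on the size of $\gamma$ or on the ratio of the largest to the smallest volatility.

## 3. The rate of convergence and the ACF

In general the law of $X_t$ does not converge in total variation. The next theorem shows that the law of $X(t)$ does.

**Theorem 3.1.** *Assume (2.2) and fix $0=t_1<\dots<t_n$. There are $C,c>0$ such that, for all $\zeta\in\mathcal C$, all $T\ge0$ and all Borel functions $f_i$ with $|f_i|\le1$,*

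$$\Big|\mathbb E_\zeta\prod_{i=1}^n f_i(X(T+t_i))-\mathbb E_\pi\prod_{i=1}^n f_i(X(t_i))\Big|\le Ce^{|\zeta(0)|}e^{-cT}.$$

Consequently the model has short memory in the usual sense of time series analysis.

**Theorem 3.2.** *Assume (2.2). For the stationary solution, both the autocovariance matrix at lag $T$ and the total variation distance between the law of $(X_0,X(T))$ and the product of its marginals are $O(e^{-cT})$ for some $c>0$.*

**Example 3.1.** Let $d=1$, let $r_1,r_2,\dots$ enumerate the rationals, and put
$$\sigma(y)=1+\sum_{j\ge1}2^{-j}\mathbb 1(y>r_j).$$
This is a threshold model with a dense set of thresholds. Since $\sigma$ is strictly increasing, $X_t$ determines $X_0$ for every $t$. Nevertheless, by Theorem 3.2, a single observation $X(T)$ becomes independent of $X_0$ exponentially fast.

**Example 3.2.** Let $d=1$ and $\sigma=1+\mathbb 1_F$, where both $F$ and its complement have positive measure in every interval. The model has two regimes, and $\sigma$ is nowhere continuous even after modification on a null set. All three theorems apply.

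## 4. Concluding remarks

For model (2.1), nondegeneracy of the noise can replace every continuity assumption. Our results do not contain those of [9] and [12], which allow general functionals of the past. The proof uses the facts that there is a single delay and that $\sigma$ does not depend on the current state. We do not know whether Theorem 2.1 holds for a measurable function of several delayed values. We also give no rate for the weak convergence of the whole segment.

## Appendix: Proofs of theorems

The main step is Lemma A.3, a two-norm inequality in the spirit of Ionescu Tulcea and Marinescu [10]. Until the end of its proof, the constants $c,C$ depend only on $d,\lambda,\gamma$.

### A.1. Notation

**States.** Let $\mathcal Y=\mathbb R^d\times\{0,1\}$. For $y=(y',\iota)$ put $a(y)=A(y')$ and $b_y=\iota\, b(\cdot,y')$, and identify $y'\in\mathbb R^d$ with $(y',1)$. The value $\iota=0$ is used only in Lemma A.4.

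An *input* is a Borel map $\varphi:[0,1]\to\mathcal Y$, modulo null sets, and a *state* is a pair $(x,\varphi)$. Started from this state, $X$ solves
$$dX=\{-\gamma X+b_{\varphi(s)}(X)\}\,ds+\sqrt{2a(\varphi(s))}\,dB,\qquad X(0)=x,$$
on $[0,1]$, and (2.1) afterwards. Its path on $[0,1]$, called the *record*, is the input for the next period. A segment $\zeta$ corresponds to the state $(\zeta(0),\zeta(\cdot-1))$.

On $[0,1]$, the process $e^{\gamma s}X(s)$ has a bounded drift and a diffusion matrix that depends only on time. The Duhamel series (see also [14]) gives, uniformly in $\varphi$, the following bound for the transition density $p=p(s,z;t,z')$ of $X$:

$$p+\sqrt{t-s}\,|\nabla_zp|\le C(t-s)^{-d/2}\exp\{-c|z'-e^{-\gamma(t-s)}z|^2/(t-s)\}. \tag{A.1}$$

Put $\kappa_0=e^{-\gamma/2}$, $\kappa=(1+\kappa_0)/2$ and $W(x)=e^{\kappa|x|}$. Then

$$p(s,z;1,z')\le Ce^{\kappa_0|z|-|z'|},\qquad s\le1/2. \tag{A.2}$$

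Variation of constants gives, for every $L>0$,

$$\mathbb E_{x,\varphi}e^{L|X(t)|}\le C_L\exp(Le^{-\gamma t}|x|),\qquad t\ge0. \tag{A.3}$$

**The functions to be estimated.** Fix $t_i$ and $f_i$ as in Theorem 3.1, and let $h\le1/16$ be a small number to be chosen. Take a 1-periodic grid $\mathcal G\subset\mathbb R$ that contains the $t_i$ and has gaps at most $h$. Let $h_t$ be the gap following $t\in\mathcal G$. For $t\in\mathcal G$ define
$$V_t(x,\varphi)=\mathbb E_{x,\varphi}\prod_{i:\,t_i>t}f_i(X(t_i-t)).$$
Then $V_t=1$ for $t\ge t_n$, and
$$V_t(x,\varphi)=\mathbb E_{x,\varphi}[\Pi_t\,V_{t+1}(X(1),X)].$$
Here $|\Pi_t|\le1$, $\Pi_t$ depends only on $X|_{[h_t,1]}$, and $\Pi_t=1$ for $t<-1$. Put
$$o_t=\inf_{c'\in\mathbb R}\sup_{x,\varphi}\frac{|V_t(x,\varphi)-c'|}{W(x)}\quad(t<0),\qquad o_t=1\quad(t\ge0).$$
By (A.3), $o_t\le Co_{t'}$ whenever $t\le t'$.

**A second norm.** For $y,\tilde y\in\mathcal Y$ let
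$$\Delta(y,\tilde y)=|a(y)-a(\tilde y)|+h^{1/4}\max(\iota,\tilde\iota).$$
A *system* consists of a finite-dimensional Euclidean space $\mathcal H$, a Hilbert seminorm $|\cdot|_D$ on it, and a bounded Borel family of operators $M(s,y)$, $s\in[0,1]$, $y\in\mathcal Y$, such that

$$\langle M(s,y)u,u\rangle\ge|u|_D^2,\qquad|\langle\{M(s,y)-M(s,\tilde y)\}u,v\rangle|\le K\Delta(y,\tilde y)|u|_D|v|_D. \tag{A.4}$$

The constant $K$ is fixed in Lemma A.2. Given an interval $J$, reparametrize $\varphi|_J$ linearly over $[0,1]$, and let $U_J(\varphi)$ be the time-one propagator of $u'=-M(s,\varphi(s))u$. It is a contraction.

Fix $t\in\mathcal G$ and put $\tau_k=2^{-k}h_t$ and $I_k=[\tau_k,2\tau_k]$ for $k\ge1$. A function of the input is *$k$-elementary* if, for some system, it has the form
$$F(\varphi)=\langle\Psi(\varphi),U_{I_k}(\varphi)\Phi(\varphi)\rangle.$$
Here $\Phi$ and $\Psi$ are Borel maps into the unit ball of $\mathcal H$ that depend only on $\varphi|_{[0,\tau_k]}$ and $\varphi|_{[2\tau_k,1]}$, respectively.

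For a finite signed measure $\nu$ on inputs, let $\|\nu\|_k$ be the supremum of $|\int F\,d\nu|$ over $k$-elementary $F$. Call $\nu$ *$k$-balanced* if it annihilates every bounded Borel function of $\varphi|_{[2\tau_k,1]}$. For a bounded Borel function $F$, let $N_k(F)$ be the least constant such that
$$\Big|\int F\,d\nu\Big|\le N_k(F)\|\nu\|_k\quad\text{for all $k$-balanced }\nu.$$
Taking a difference of two point masses gives

$$|F(\varphi)-F(\tilde\varphi)|\le2N_k(F)\quad\text{if }\varphi=\tilde\varphi\text{ on }[2\tau_k,1]. \tag{A.5}$$

Finally, put
$$\bar N_t(x)=\sup_k2^{k/4}N_k(V_t(x,\cdot)),\qquad\mathcal N_t=\int\bar N_t(x)e^{-|x|}\,dx,$$
where the integral is an upper integral.

### A.2. A weighted inner product

Write $\|u\|_w^2=\int w|u|^2$. We need an inner product that is large where the volatility oscillates, but in which integration by parts is almost valid.

**Lemma A.1.** *For $\eta\in(0,1/2)$ there is $q=q(d,\eta)<\infty$ with the following property. For every bounded $g\ge0$ with $\|g\|_{L^q}\le1$, there are a bounded weight $w\ge\max(1,g^2)$ with $\int we^{-|\xi|}d\xi\le C$, and a bounded symmetric operator $G$ on $L^2(\mathbb R^d)$, such that*

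$$|\langle Gu,v\rangle-\langle wu,v\rangle|\le\eta\|u\|_w\|v\|_w,\qquad|\langle G\operatorname{div}F,v\rangle+\langle wF,\nabla v\rangle|\le\eta\|F\|_w\|\nabla v\|_w. \tag{A.6}$$

*Proof.* We use two classical facts.

- If $\mathcal M$ is the Hardy–Littlewood maximal operator, then $(\mathcal Mf)^{1/2}$ is an $A_1$ weight with constant depending only on $d$ [4].
- If $w$ is an $A_2$ weight, the Riesz transforms are bounded on $L^2(w)$, and $\int_0^\infty\|\psi_r*u\|_w^2\,dr/r\le C\|u\|_w^2$ for the dilates $\psi_r$ of a Schwartz function of mean zero. The bounds depend on $w$ only through its $A_2$ constant [7, 17].

Let $q\ge4$, $w_0=\{\mathcal M(1+g^q)\}^{1/2}$ and $w=w_0^{4/q}$. Then $w$ is bounded and $w\ge\max(1,g^2)$. The weak $(1,1)$ inequality gives $\int w_0e^{-|\xi|}d\xi\le C$.

Let $P_r$ be the heat semigroup and $\Gamma_r=-r\,\partial_rP_r$. For complex $z$ with $|z|\le1$, define
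$$G_z=4\int_0^\infty\Gamma_rw_0^z\Gamma_r\,\frac{dr}r,\qquad B_z(F,E)=4\int_0^\infty\big\langle w_0^z\sqrt r\,\Gamma_r\operatorname{div}F,\ \sqrt r\operatorname{div}P_rE\big\rangle\frac{dr}r,$$
where the pairing is bilinear. Then $\langle G_z\operatorname{div}F,v\rangle=-B_z(F,\nabla v)$. By Plancherel's theorem, $G_0=I$ and $B_0(F,E)=\langle F,\mathsf PE\rangle$, where $\mathsf P$ is the orthogonal projection onto gradients.

We now use the analytic conjugation argument of Coifman, Rochberg and Weiss [5]. Consider
$$\langle G_zw_0^{-z/2}u,w_0^{-z/2}v\rangle-\langle u,v\rangle$$
and
$$B_z(w_0^{-z/2}F,w_0^{-z/2}E)-\langle w_0^{z/2}F,\mathsf P(w_0^{-z/2}E)\rangle.$$
Both are analytic in $z$ and vanish at $z=0$. The weights $w_0^{\operatorname{Re}z}$ are uniformly in $A_2$, so the two expressions are bounded by $C\|u\|_2\|v\|_2$ and $C\|F\|_2\|E\|_2$. Schwarz's lemma improves these bounds by the factor $|z|$.

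Take $z=4/q$ with $q$ large, and put $G=G_z$. Replacing $u,v,F,E$ by $w^{1/2}u$, $w^{1/2}v$, $w^{1/2}F$, $w^{1/2}\nabla v$ gives (A.6). ∎

The operator $G$ maps the Sobolev space $H^1$ into itself, by the second inequality in (A.6). Both inequalities extend coordinatewise to $\mathcal H$-valued functions. We take $\eta=\lambda^2/4$ from now on.

### A.3. Switching off the feedback on one window

Fix $x\in\mathbb R^d$ and $\tau\le h$. *At scale $\tau$* we use the coordinate $\xi=(z-x)/\sqrt\tau$, and densities are taken with respect to $d\xi$. Put
$$\theta(\xi)=e^{\sqrt{1+|\xi|^2}},\qquad g_\tau(\xi)=\frac{|A(x+\sqrt\tau\xi)-A(x)|}{\theta(\xi)},$$
and

$$\varepsilon(x)=h^{1/4}(1+|x|)+\sup_{0<\tau\le h}\|g_\tau\|_{L^q}. \tag{A.7}$$

Then $\varepsilon(x)\le C+h^{1/4}|x|$. At every Lebesgue point $x$ of $A$, we have $\varepsilon(x)\to0$ as $h\to0$.

Let $w$ and $G$ be given by Lemma A.1 for $g=g_\tau/\varepsilon(x)$. Put $\rho=C_0\varepsilon(x)$, with $C_0\ge1$ to be fixed. The letter $\Lambda$ denotes any quantity of the form $C\exp(Ch^{1/4}|x|)$.

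Take a system $(\mathcal H,M)$ and an interval $J\subset[0,h]$ of length $\ell\tau$, where $1\le\ell\le8$. For an $\mathcal H$-valued function $u_0$, let $T^{\rm on}u_0$ be the density of
$$\int\mathbb E_\xi\big[U_J(X)u_0(\xi);\ X(\max J)\in\cdot\,\big]\,d\xi,$$
where $X$ starts from $\xi$ at time $\min J$ and is driven by the input $\varphi$. Define $T^{\rm off}$ in the same way, with the argument of $U_J$ replaced by the constant path $x$.

Let $\mathcal K$ be the Hilbert space of pairs of $\mathcal H$-valued functions with
$$\|(v,e)\|^2=\langle G\theta^2v,\theta^2v\rangle+\rho^{-2}\|\theta e\|_2^2.$$

**Lemma A.2.** *The constants $K$ and $C_0$ can be chosen, depending only on $d,\lambda,\gamma$, so that the following holds. There are operators $S^{\rm on},S^{\rm off}$ on $\mathcal K$, depending on the input only through $\varphi|_J$, with these properties.*

(a) *$S^{\rm on}(v,e)$ and $S^{\rm off}(v,e)$ have the same first component, which vanishes if $v=0$. The two components of $S^\bullet(v,e)$ add up to $T^\bullet(v+e)$.*

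(b) *$\|S^\bullet\|\le\Lambda$. In particular,*
$$\|\theta(T^{\rm on}-T^{\rm off})u_0\|_2\le\Lambda\rho\,\|\theta^2u_0\|_w. \tag{A.8}$$

(c) *Suppose that $J=I_k$. Let $\Phi,\Psi$ be Borel $\mathcal K$-valued functions of the input before and after $I_k$, respectively. Then, for every finite signed measure $\nu$,*
$$\Big|\int\langle\Psi,S^\bullet\Phi\rangle\,d\nu\Big|\le\Lambda\,\sup\|\Phi\|\,\sup\|\Psi\|\,\|\nu\|_k.$$

*Proof.* Reparametrize $J$ by $s\in[0,1]$, and write $y=\varphi(s)$, $a=a(y)$ and
$$m(\xi)=\sqrt\tau\,\{-\gamma(x+\sqrt\tau\xi)+b_y(x+\sqrt\tau\xi)\}.$$
For the moment, replace $\xi$ in the linear term of $m$ by $\xi\min(1,L/|\xi|)$. No bound below depends on $L$.

Let $r(\xi)=x+\sqrt\tau\xi$ in the case "on", and $r(\xi)=x$ in the case "off". By the Feynman–Kac formula, $T^\bullet$ is the solution operator of
$$\partial_su=\ell\operatorname{div}(a\nabla u-mu)-M(s,r)u.$$
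Let $v$ solve $\partial_sv=\ell\operatorname{div}(a\nabla v)-M(s,x)v$, and put $e=u-v$. Let $S^\bullet$ be the solution operator for the pair $(v,e)$. This gives (a).

We conjugate by exponential weights, as in Davies [6]. Put $\hat v=\theta^2v$, $\hat e=\theta e/\rho$ and $\omega=\nabla\log\theta$, so that $|\omega|\le1$. Then
$$\partial_s\hat v=\ell(\operatorname{div}-2\omega\,\cdot)\{a(\nabla\hat v-2\omega\hat v)\}-M(s,x)\hat v,$$
$$\partial_s\hat e=\ell(\operatorname{div}-\omega\,\cdot)\{a(\nabla\hat e-\omega\hat e)-m\hat e\}-M(s,r)\hat e-\rho^{-1}R\hat v,$$
where
$$R\hat v=\ell(\operatorname{div}-\omega\,\cdot)(\theta^{-1}m\hat v)+\theta^{-1}\{M(s,r)-M(s,x)\}\hat v.$$
Let $\mathfrak m(s,y)$ be the bilinear form of minus this generator, in the inner product of $\mathcal K$. We check that a shift of $\mathfrak m$ satisfies (A.4).

*Coercivity.* The operator $M(s,x)$ does not depend on $\xi$, so it commutes with $G^{1/2}$. By (A.6) and the choice of $\eta$, the first equation contributes at least
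$$c\|\nabla\hat v\|_w^2-C\|\hat v\|_w^2+c\int w|\hat v|_D^2.$$
Apart from the term in $R$, the second equation contributes at least
$$c\|\nabla\hat e\|_2^2-C(1+\sqrt h|x|)\|\hat e\|_2^2+\int|\hat e|_D^2.$$
Here the linear part $m_0$ of $m$ gives $\ell\int(\frac12\operatorname{div}m_0-\omega\cdot m_0)|\hat e|^2$, and we have used $\omega\cdot\xi\ge0$.

Next, $\theta^{-1}|m|\le C\varepsilon(x)$ and $\theta^{-1}\Delta(r,x)\le2\varepsilon(x)w^{1/2}$. Hence
$$\rho^{-1}|\langle R\hat v,\hat e\rangle|\le\frac C{C_0}\Big\{\|\hat v\|_w\|\hat e\|_{H^1}+K\Big(\int w|\hat v|_D^2\Big)^{1/2}\Big(\int|\hat e|_D^2\Big)^{1/2}\Big\}.$$
If $C_0$ is large in terms of $K$, this term can be absorbed. With $\mu=C(1+\sqrt h|x|)$, the form $\mathfrak m+\mu$ therefore dominates the squared norm
$$|(\hat v,\hat e)|_{D'}^2:=c\big(\|\hat v\|_w^2+\|\nabla\hat v\|_w^2+\|\hat e\|_{H^1}^2\big),$$
where $c$ does not depend on $K$ or $C_0$.

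*Dependence on the input.* The variable $y$ enters $\mathfrak m$ only through $a$ and $\sqrt\tau\,b_y$. In the term $\rho^{-1}R$, the latter carries the factor $\sqrt\tau/\rho\le h^{1/4}$. Thus $\mathfrak m(s,y)-\mathfrak m(s,\tilde y)$ is bounded by $C'\Delta(y,\tilde y)$ in the norm $|\cdot|_{D'}$, with $C'$ independent of $K$ and $C_0$. We take $K=C'$, and then fix $C_0$.

*Conclusion.* The form $\mathfrak m+\mu$ is bounded and coercive on $H^1\times H^1$, and it satisfies (A.4). Its compression to any finite-dimensional subspace is therefore a system. For such forms, the Galerkin approximations converge to the unique solution of the evolution equation [13, Chapter 3].

It follows that $e^{-\mu}S^\bullet$ is a contraction. It also follows that, after normalizing $\Phi$ and $\Psi$, the function $e^{-\mu}\langle\Psi,S^\bullet\Phi\rangle$ is a bounded pointwise limit of $k$-elementary functions. This gives (b) and (c). Finally, as $L\to\infty$, the operators $S^\bullet$ converge weakly, by the uniform bound and the probabilistic formula for $T^\bullet$. Both assertions pass to the limit. ∎

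### A.4. The two-norm inequality

**Lemma A.3.** *For all sufficiently small $h$ and all $t\in\mathcal G$,*

$$\bar N_t(x)\le CW(x)\{o_{t+1}+\varepsilon(x)\mathcal N_{t+1}\}. \tag{A.9}$$

*Moreover, if $|\tilde x-x|^2\le h_t/2$, then*

$$|V_t(\tilde x,\varphi)-V_t(x,\varphi)|\le CW(x)(1+|x|)\Big(\frac{|\tilde x-x|}{\sqrt{h_t}}\Big)^{1/2}(o_{t+1}+\mathcal N_{t+1}). \tag{A.10}$$

*Proof.* We may assume that $\mathcal N_{t+1}<\infty$. Fix $x$, $k$ and a $k$-balanced measure $\nu$ with $\|\nu\|_k\le1$.

We shall use the following consequence of (A.1). At scale $\tau$, over an elapsed time between $\tau/2$ and $\tau$, the transition density from $\xi_0$ to $\xi$ and its gradient in $\xi_0$ are bounded by

$$\Lambda e^{L|\xi_0|-L|\xi|},\qquad0\le L\le3. \tag{A.11}$$

**Step 1: telescoping.** Let $X^J$ be the record with its values on $J$ replaced by $x$, and put $Z(J)=\Pi_tV_{t+1}(X(1),X^J)$. Define
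$$D_j=\begin{cases}Z([2\tau_j,2\tau_k])-Z([\tau_j,2\tau_k]),&j\ge k,\\ Z([0,\tau_j])-Z([0,2\tau_j]),&1\le j<k.\end{cases}$$
By (A.5) and (A.2), the remainder after $j$ terms tends to zero in mean, uniformly in $\varphi$. Hence
$$V_t(x,\varphi)=\mathbb E_{x,\varphi}Z([0,h_t])+\sum_{j\ge1}\mathbb E_{x,\varphi}D_j.$$

The two records in $D_j$ differ only on $I_j$. Disintegrating with respect to $X(1)=x'$, we obtain
$$\int\mathbb E_{x,\varphi}D_j\,\nu(d\varphi)=\int dx'\int V_{t+1}(x',\cdot)\,d\nu_{j,x'},$$
where $\nu_{j,x'}$ is $j$-balanced. We claim that, with $\chi=e^{\kappa_0|x|-|x'|}$,

$$\|\nu_{j,x'}\|_j\le\Lambda\rho\chi\min\{1,2^{(j-k)/2}\}. \tag{A.12}$$

**Step 2: proof of (A.12).** Test $\nu_{j,x'}$ against a $j$-elementary function $\langle\Psi,U_{I_j}\Phi\rangle$. Put $s=2\max(\tau_j,\tau_k)$. Let $\tilde\Psi(z)$ be the density at $x'$ of
$$\mathbb E[\Pi_t\Psi;\ X(1)\in\cdot\mid X(s)=z],$$
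where $\Psi$ is evaluated on the modified record. This function depends only on the input after time $s$. By (A.2), $|\tilde\Psi|\le C\chi e^{|\xi|/4}$ at any scale $\tau\le h$. Consequently the functional $(v,e)\mapsto\int\langle\tilde\Psi,e\rangle$ has norm at most $C\rho\chi$ on $\mathcal K$.

*Case $j=k$.* Work at scale $\tau_k$. Let $u_0$ be the density of $\mathbb E[\Phi(X);X(\tau_k)\in\cdot]$. It depends only on the input before $I_k$. By (A.11), $|u_0|\le\Lambda e^{-3|\xi|}$, so $\|(u_0,0)\|\le\Lambda$. The quantity to be bounded is the $\nu$-integral of
$$\int\langle\tilde\Psi,(T^{\rm on}-T^{\rm off})u_0\rangle.$$
By Lemma A.2(a), only the second components of $S^\bullet(u_0,0)$ contribute. Two applications of Lemma A.2(c) give (A.12).

*Case $j>k$.* Apply (A.8) at scale $\tau_j$, with $u_0$ defined as above at time $\tau_j$. This gives an $\mathcal H$-valued density $e$ at time $2\tau_j$ with $\|\theta e\|_2\le\Lambda\rho$. The record is frozen from then until time $2\tau_k$, so $e$ is transported by the scalar kernel $p$.

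Let $e_0$ be its value at time $\tau_k$, written at scale $\tau_k$. If $j=k+1$, then $e_0$ is a rescaling of $e$. If $j\ge k+2$, then (A.11) with $L=3/2$ gives
$$|e_0(\xi)|\le\Lambda e^{-3|\xi|/2}\int e^{3|\xi'|/4}|e(\xi')|\,d\xi'.$$
In both cases $\|\theta e_0\|_2\le\Lambda\rho$, and $e_0$ depends only on the input before $I_k$. Now apply Lemma A.2(c) with $M=0$ and initial vector $(0,e_0)$.

*Case $k-3\le j<k$.* The record is constant before $I_j$, so $\Phi$ takes a fixed value $\Phi_0$. Work at scale $\tau_k$ throughout. On $I_k$ use the scalar system $\mathcal H=\mathbb R$, $M=0$, started from $(u_0,0)$, where $u_0$ is now the density of $X(\tau_k)$. The rest of the computation is the following linear functional on the scalar space $\mathcal K$:

1. apply the scalar operators $S$ on $I_{k-1},\dots,I_{j+1}$;
2. multiply by $\Phi_0$;
3. apply $S^{\rm on}-S^{\rm off}$ on $I_j$, whose length is at most $8\tau_k$;
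4. pair the second component with $\tilde\Psi$.

This functional depends only on the input after $I_k$. By Lemma A.2(b), its norm is at most $\Lambda\rho\chi$. Now apply Lemma A.2(c).

*Case $j\le k-4$.* Given $X(2\tau_k)=z$, the test has the value
$$\psi(z)=\int\langle\tilde\Psi,(T^{\rm on}-T^{\rm off})(p_z\Phi_0)\rangle,$$
where $p_z=p(2\tau_k,z;\tau_j,\cdot)$ and the integral is computed at scale $\tau_j$. Put $\xi=(z-x)/\sqrt{\tau_k}$. At scale $\tau_j$, the point $z$ lies at distance $2^{(j-k)/2}|\xi|\le|\xi|/4$ from $x$. The gradient bound in (A.11), together with (A.8), therefore gives
$$|\psi(z)-\psi(x)|\le\Lambda\rho\chi\,2^{(j-k)/2}|\xi|e^{3|\xi|/4}.$$

The number $\psi(x)$ depends only on the input after $I_k$, so $\nu$ annihilates it. At scale $\tau_k$, the functional $(v,e)\mapsto\int\{\psi-\psi(x)\}(v+e)$ has norm at most
$$C(1+\rho)\|\theta^{-1}\{\psi-\psi(x)\}\|_2,$$
and $1+\rho\le\Lambda$. Apply Lemma A.2(c) to the scalar system. This proves (A.12).

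**Step 3: the term $Z([0,h_t])$.** If $t<-1$, we may subtract a constant from $V_{t+1}$, because $\Pi_t=1$ and $\nu$ annihilates constants. Otherwise we use $|V_{t+1}|\le1=o_{t+1}$. In either case, by (A.2), the conditional mean of the term given $X(h_t)=z$ is at most $Ce^{\kappa_0|z|}o_{t+1}$ in absolute value.

Let $\psi(z)$ be its conditional mean given $X(2\tau_k)=z$. For $k\ge2$, (A.1) gives $|\nabla\psi(z)|\le Ch_t^{-1/2}e^{\kappa_0|z|}o_{t+1}$. For $k=1$ we use the bound on $\psi$ itself. Arguing as in the last case of Step 2, we find that the contribution of this term is at most
$$\Lambda e^{\kappa_0|x|}2^{-k/2}o_{t+1}.$$

**Step 4: summation.** The preceding steps give
$$N_k(V_t(x,\cdot))\le\Lambda e^{\kappa_0|x|}\Big\{2^{-k/2}o_{t+1}+\varepsilon(x)\mathcal N_{t+1}\sum_{j\ge1}2^{-j/4}\min\{1,2^{(j-k)/2}\}\Big\}.$$
The sum is at most $C2^{-k/4}$. For small $h$ we have $\Lambda e^{\kappa_0|x|}\le CW(x)$. This proves (A.9).

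For (A.10), choose $k$ with $\tau_{k+1}<|\tilde x-x|^2\le\tau_k$. From either starting point, freeze the record at $x$ on $[0,2\tau_k]$. By (A.5) and (A.2), this changes the mean by at most $CW(x)2^{-k/4}\mathcal N_{t+1}$.

What remains is $Z([0,h_t])+\sum_{j<k}D_j$. The density of $X(\tau_k)$ is bounded by $\Lambda e^{-3|\xi|}$ from both starting points, and the numbers $\psi(x)$ cancel in the difference. The estimates for these terms therefore apply, with Lemma A.2(b) in place of (c). Since $\varepsilon(x)\le C(1+|x|)$ and $2^{-k/4}\le C(|\tilde x-x|/\sqrt{h_t})^{1/2}$, we obtain (A.10). ∎

By Lebesgue's differentiation theorem and dominated convergence,
$$\int\varepsilon(x)W(x)e^{-|x|}dx\to0\qquad(h\to0).$$
We now fix $h$ so small that (A.9) yields $\mathcal N_t\le Co_{t+1}+\frac14\mathcal N_{t+1}$. Since $\mathcal N_t=0$ for $t\ge t_n$, iteration gives

$$\mathcal N_t\le C\sum_{j\ge1}4^{-j}o_{t+j}. \tag{A.13}$$

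From here on, constants may depend on the coefficients and on the grid, but not on $t$ or the $f_i$.

### A.5. An approximate minorization

Let $\mathcal P$ be the transition kernel on states over two periods. For integers $t\le-3$ we have $V_t=\mathcal PV_{t+2}$. Put
$$\Sigma_t=\sum_{j\ge2}4^{-j}o_{t+j}.$$

**Lemma A.4.** *For every $R<\infty$ and $\delta>0$ there is $\alpha\in(0,1]$ with the following property. For each state $z=(x,\varphi)$ with $|x|\le R$, there is a probability measure $\mu_z$ such that $\mathcal P(z,\cdot)\ge\alpha\mu_z$ and*
$$\Big|\int V_{t+2}\,d\mu_z-c_t\Big|\le\delta\Sigma_t$$
*for all integers $t\le-3$. Here $c_t$ does not depend on $z$.*

*Proof.* Let $y_0$ be a Lebesgue point of $A$. Let $Q$ be the law on $[0,2]$ obtained by replacing the drift with $-L(X-y_0)$ on $[0,1]$ and with $-\gamma X$ on $[1,2]$. Put $Y(s)=(X(s),0)$ and $Y_0\equiv(y_0,0)$. The $Q$-mean of $V_{t+2}$ is then $\mathbb E_QV_{t+1}(X(1),Y)$. We compare it with
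$$c_t=V_{t+1}(y_0,Y_0).$$
All limits as $L\to\infty$ below are uniform in $|x|\le R$, $\varphi$, $t$ and the $f_i$.

Under $Q$, for $1/L\le s\le1$, the variable $X(s)$ is Gaussian. Its mean is $y_0+e^{-Ls}(x-y_0)$, and its covariance lies between $cI/L$ and $CI/L$. Hence, for every $s_0>0$,

$$\sup_{s_0\le s\le1}\mathbb E_Q|A(X(s))-A(y_0)|^2\to0. \tag{A.14}$$

By (A.13), $o_u+\mathcal N_u\le C\Sigma_t$ for $u\in\mathcal G\cap[t+2,t+3]$, and also $o_{t+1}\le C\Sigma_t$. By (A.10), replacing $X(1)$ with $y_0$ therefore changes the mean by $o(1)\Sigma_t$.

Next replace $Y$ by $Y_0$, from left to right. Do this on the dyadic windows $I_k$ attached to each of the finitely many grid points $u\in[t+1,t+2)$. The resulting series converges by (A.5).

Fix $u$ and $k$. The process started from $y_0$ with input $Y_0$ and run for time $u-t-1$ is independent of $Y$. Condition on its path, and call its endpoint $X'$. The change in the mean is then $\int V_u(X',\cdot)\,d\nu$, where $\nu$ is the difference of the laws of two inputs. These inputs equal $Y_0$ before $I_k$ and agree after $I_k$. On $I_k$ they equal a piece of $Y$ and $Y_0$, respectively. In particular, $\nu$ is $k$-balanced.

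For a $k$-elementary function, the vector $\Phi$ is now deterministic. So is the solution $v$ driven by $Y_0$, and (A.4) gives $\int_0^1|v|_D^2\,ds\le1/2$. By (A.4) again, the difference $e$ of the two solutions satisfies
$$|e(1)|^2\le\tfrac12K^2\int_0^1\Delta(Y,Y_0)^2\,|v|_D^2\,ds.$$
Since $\iota=0$ for both inputs, $\Delta(Y(s),Y_0)=|A(X(s))-A(y_0)|$. As $v$ is deterministic, it follows that
$$\|\nu\|_k\le K\sup_s\{\mathbb E_Q|A(X(s))-A(y_0)|^2\}^{1/2},$$
where $s$ ranges over the window in question.

This bound is at most $C$, and by (A.14) it tends to zero for each fixed $u$ and $k$. By (A.9) and (A.3), its coefficient $N_k(V_u(X',\cdot))$ has mean at most $C2^{-k/4}\Sigma_t$. Summing over $u$ and $k$, we can fix $L$ so that the $Q$-mean of $V_{t+2}$ is within $\delta\Sigma_t/2$ of $c_t$.

Let $P$ be the original law on $[0,2]$. By Girsanov's theorem, the relative entropy of $Q$ with respect to $P$ is bounded uniformly in $z$. Hence the event $\{dQ/dP>1/(2\alpha)\}$ has $Q$-probability tending to zero as $\alpha\to0$, uniformly in $z$.

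Let $\mu_z$ be the law of the state at time 2 under $Q$, conditioned on the complement of this event. For small $\alpha$ we have $\mathcal P(z,\cdot)\ge\alpha\mu_z$. Since $\mathbb E_QW(X(2))^2$ is bounded, the conditioning changes the mean of $V_{t+2}$ by at most $\delta\Sigma_t/2$ when $\alpha$ is small. ∎

### A.6. Proof of Theorems 2.1 and 3.1

We adapt the proof of Harris' theorem given by Hairer and Mattingly [8]. By (A.3), $\mathcal PW\le W/2+K_1$ for some $K_1\ge1$. Apply Lemma A.4 on the set $\{W\le8K_1\}$ with $\delta=1/4$, and put $\beta=\alpha/(2K_1)$. For integers $t<0$ define
$$d_t=\sup_{z,z'}\frac{|V_t(z)-V_t(z')|}{2+\beta W(z)+\beta W(z')},$$
and put $d_t=1$ for $t\ge0$. Then $d_t\le1$ and $o_t\le4d_t$.

Let $t\le-3$ and write $s=\beta\{W(z)+W(z')\}$. If $W(z)+W(z')\ge8K_1$, then $s\ge4\alpha$, and
$$|V_t(z)-V_t(z')|\le d_{t+2}(2+3s/4)\le(1-\alpha/6)\,d_{t+2}\,(2+s).$$
Otherwise, split off $\alpha\mu_z$ and $\alpha\mu_{z'}$, and couple the remainders independently. This gives
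$$|V_t(z)-V_t(z')|\le d_{t+2}(2-\alpha+s/2)+\alpha\Sigma_t/2.$$
Together, the two cases yield
$$d_t\le(1-\alpha/6)\,d_{t+2}+\alpha\sum_{j\ge2}4^{-j}d_{t+j}.$$
The coefficients add up to $1-\alpha/12$. Choose $r\in(1/4,1)$ such that
$$(1-\alpha/6)r^{-2}+\alpha\sum_{j\ge2}(4r)^{-j}\le1.$$
Induction gives $d_{-N}\le r^{N-2}$.

Write $u_T(\zeta)=\mathbb E_\zeta\prod_if_i(X(T+t_i))$. Apply the Markov property at the times $T-\lfloor T\rfloor$ and $T'-\lfloor T\rfloor$, and use (A.3). For $T'\ge T\ge1$ we get

$$|u_T(\zeta)-u_{T'}(\zeta')|\le Cr^T\{W(\zeta(0))+W(\zeta'(0))\}. \tag{A.15}$$

By (A.3) and (2.2), the laws of $X(T+\cdot)$ on $[-1,\infty)$, $T\ge1$, are tight. By (A.15), their finite-dimensional distributions converge to limits that do not depend on $\zeta$. The laws therefore converge to a stationary law $P^*$.

By (A.1), the pairs $(X(t),X(t-1))$, $t\ge2$, have uniformly bounded densities. They are also tight. Hence $b$ and $A$ can be approximated in mean by bounded continuous functions, uniformly along the family. It follows that $P^*$ solves the martingale problem for (2.1). By weak uniqueness, its segment law $\pi$ is invariant, and $X_T$ converges weakly to $\pi$.

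By (A.3) and Fatou's lemma, $W(\zeta(0))$ is $\pi$-integrable. Integrating (A.15) over $\zeta'$ with respect to $\pi$ proves Theorem 3.1.

If $\pi'$ is any invariant probability measure, then
$$\mathbb E_{\pi'}\prod_if_i(X(t_i))=\int u_T\,d\pi'.$$
By Theorem 3.1 and bounded convergence, the right-hand side tends to $\mathbb E_\pi\prod_if_i(X(t_i))$. Thus $\pi'=\pi$. A unique invariant probability measure is ergodic, and the proof is complete. ∎

### A.7. Proof of Theorem 3.2

Take $n=1$ in Theorem 3.1. The conditional law of $X(T)$ given $X_0$ is then within $Ce^{|X(0)|}e^{-cT}$ of the stationary marginal in total variation. By (A.3), this marginal has all exponential moments. Integrating over $X_0$ proves the assertion on total variation.

For the covariance, truncate each coordinate of $X(T)$ at level $T$. The truncated part contributes $O(Te^{-cT})$, by the bound just stated. The remainder contributes $O(e^{-T})$, by the Cauchy–Schwarz inequality and the exponential moments. ∎
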